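\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\def\R{\mathbb R}
\def\grad{\nabla}
\def\Ob{\overline\Omega}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}

\begin{document}

\title[The first Neumann eigenvalue of the $\infty$-Laplacian]{The first Neumann eigenvalue of the $\infty$-Laplacian: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esposito, Kawohl, Nitsch and Trombetti proved that on a smooth bounded convex domain $\Omega$ the first nontrivial Neumann eigenvalue of the $\infty$-Laplacian is $2/\diam(\Omega)$. We give a short proof that uses only calculus and the definition of viscosity solution. One Lipschitz estimate for subsolutions yields the lower bound at once, and it also lets us obtain an eigenfunction as the largest subsolution below a cone. Neither the $p$-Laplacian nor a comparison theorem is needed.
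\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} infinity Laplacian, Neumann eigenvalues, Perron's method

\smallskip
\noindent{\bf 2020 MSC:} 35P30, 35P15, 35D40, 35J94
}

\section{Introduction and statements}

This note concerns the eigenvalue problem
\begin{equation}\label{infn}
\begin{dcases}
\min\{|\grad u|-\Lambda u,\,-\Delta_\infty u\}=0 & \mbox{in } \{u>0\}\cap\Omega\\
\max\{-|\grad u|-\Lambda u,\,-\Delta_\infty u\}=0 & \mbox{in } \{u<0\}\cap\Omega\\
-\Delta_\infty u=0 & \mbox{in } \{u=0\}\cap\Omega\\
\partial_\nu u=0 & \mbox{on } \partial\Omega,
\end{dcases}
\end{equation}
where $\Lambda\ge0$, $\Delta_\infty u=\langle\grad^2u\,\grad u,\grad u\rangle$, and $\nu$ is the outer unit normal. Both the equations and the boundary condition are meant in the viscosity sense, see Definition \ref{visc}. We give a new proof of the following result of Esposito, Kawohl, Nitsch and Trombetti \cite[Theorem 1]{EKNT}.

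\begin{Thm}\label{thm_main}
Let $\Omega\subset\R^n$ be a bounded open convex set with $C^1$ boundary. If \eqref{infn} has a nonconstant solution $u\in C(\Ob)$, then
\[
\Lambda\ge\Lambda_\infty:=\frac2{\diam(\Omega)}.
\]
For $\Lambda=\Lambda_\infty$ a nonconstant Lipschitz solution exists.
\end{Thm}

The proof also locates the hot spots of the first eigenfunctions.

\begin{Cor}\label{hotspot}
Let $\Omega$ be as above, $\Lambda=\Lambda_\infty$ and $a,b\in\Ob$. Some nonconstant solution of \eqref{infn} attains its maximum at $a$ and its minimum at $b$ if and only if $|a-b|=\diam(\Omega)$.
\end{Cor}

The ``only if'' part is \cite[Corollary 5]{EKNT}. The converse comes from our construction, in which the diameter can be chosen in advance.

In \cite{EKNT}, and in the work of Rossi and Saintier \cite{RS}, the eigenfunction is a limit of Neumann eigenfunctions of the $p$-Laplacian, following the treatment of the Dirichlet problem by Juutinen, Lindqvist and Manfredi \cite{JLM}. This requires the asymptotics of the eigenvalues, Sobolev compactness, a proof that weak solutions are viscosity solutions, and a passage to the limit in the equation. The lower bound in \cite{EKNT} is a separate argument. It consists of a strong minimum principle, a boundary argument of Hopf type showing that $u$ changes sign, and an estimate on each of the sets $\{u>0\}$ and $\{u<0\}$. All three steps invoke Jensen's comparison theorem \cite{Je}. The survey \cite{KH} takes the same route, and \cite{Pi,AMNT} adapt arguments of \cite{EKNT} to anisotropic and Robin problems.

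Here both halves of Theorem \ref{thm_main} rest on the inequality
\begin{equation}\label{lip}
|u(x)-u(y)|\le \Lambda\,\bigl(\max_{\Ob}u^+\bigr)\,|x-y|\qquad\mbox{for all } x,y\in\Ob,
\end{equation}
which holds for every subsolution $u$, with $u^+=\max\{u,0\}$. Since only the positive part appears in the constant, applying \eqref{lip} to $u$ or to $-u$ gives the lower bound without any study of the nodal set. The same inequality makes a supremum of uniformly bounded subsolutions Lipschitz. Perron's method then produces an eigenfunction between two opposite cones whose vertices are the ends of a diameter. The limit $p\to\infty$ gives further information, such as existence on nonconvex domains, which is not part of Theorem \ref{thm_main} and is not reproved here.

The tools are known. Comparison with cones goes back to Crandall, Evans and Gariepy \cite{CEG}. For Neumann conditions on convex domains see also \cite{ASS}, and for Lipschitz estimates up to a Neumann boundary see \cite{Pa}. Testing with a concave perturbation of a cone, whose normal derivative has a sign by convexity, is taken from the proof of \cite[Proposition 1]{EKNT}. We apply this test on all of $\Ob$ and with an arbitrary vertex, and this is what makes the other steps unnecessary. Perron's method for viscosity solutions is due to Ishii \cite{I}, see also \cite[Section 4]{CIL}. Liu and Mitsuishi \cite{LM} used it, within a class of locally Lipschitz functions, to construct positive Dirichlet eigenfunctions of the $\infty$-Laplacian without the $p$-Laplacian. Finally, \eqref{pos} below is a variant of the observation in \cite{BBT} that the three equations in \eqref{infn} can be merged into one. No result of these papers is assumed in what follows.

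Section \ref{exsec} contains the proof of \eqref{lip} and the existence statement, Theorem \ref{exist}. The lower bound is Proposition \ref{lower} in Section \ref{lowsec}, where we also deduce Corollary \ref{hotspot}.

\section{An eigenfunction between two cones}\label{exsec}

From now on $\Omega$ is as in Theorem \ref{thm_main}. By convexity,
\begin{equation}\label{convex}
\langle x-y,\nu(x)\rangle>0\qquad\mbox{for } x\in\partial\Omega,\ y\in\Omega,
\end{equation}
and the weak inequality holds for $y\in\Ob$.

For a $C^2$ function $\phi$ let $F[\phi](x)$ be the left hand side of the first, second or third line of \eqref{infn}, evaluated on $\phi$ at $x$, according as $\phi(x)$ is positive, negative or zero. We say that $\phi$ \emph{touches} $u\in C(\Ob)$ \emph{from above} at $x\in\Ob$ if $\phi(x)=u(x)$ and, in some neighborhood of $x$ in $\Ob$, $\phi$ is $C^2$ and $\phi\ge u$.

\begin{Def}\label{visc}
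A function $\phi$, of class $C^2$ near $x\in\Ob$, is \emph{strict at $x$} if $F[\phi](x)>0$ and, in case $x\in\partial\Omega$, also $\partial_\nu\phi(x)>0$. A function $u\in C(\Ob)$ is a \emph{subsolution} of \eqref{infn} if at no point $x\in\Ob$ is it touched from above by a function that is strict at $x$. It is a \emph{supersolution} if $-u$ is a subsolution, and a \emph{solution} if it is both.
\end{Def}

Thus a test function for a subsolution must satisfy $F[\phi]\le0$ at an interior contact point and $\min\{F[\phi],\partial_\nu\phi\}\le0$ at a boundary one. As usual, we may assume when convenient that
\begin{equation}\label{global}
\phi\in C^2(\Ob)\qquad\mbox{and}\qquad \phi>u\ \mbox{ in }\Ob\setminus\{x\}.
\end{equation}
Indeed, one can replace $\phi$ by $\chi\,(\phi+|\cdot-x|^4)+(1-\chi)(1+\max u)$, where $\chi$ is a cutoff function with small support that equals $1$ near $x$. Since also $F[-\phi]=-F[\phi]$, our solutions are exactly those of \cite[Definitions 2--4]{EKNT}.

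Whatever the sign of $\phi$, we have
\begin{equation}\label{pos}
F[\phi]>0\iff\bigl(|\grad\phi|>\Lambda\phi\ \mbox{ and }\ \Delta_\infty\phi<0\bigr)\ \mbox{ or }\ |\grad\phi|<-\Lambda\phi.
\end{equation}
To check this where $\phi\le0$, note that $\Delta_\infty\phi<0$ forces $|\grad\phi|>0\ge\Lambda\phi$. We shall use two simple facts.

\begin{itemize}
\item[(A)] \emph{If $\phi$ is strict at $x_0$, then $\phi+m$ is strict at $x$ for all $(x,m)\in\Ob\times\R$ close to $(x_0,0)$.} This holds because the inequalities in \eqref{pos} are strict and $\nu$ is continuous.

\item[(B)] \emph{Let $g$ be $C^2$ near $x$, with $F[g](x)\le0$ and, in case $x\in\partial\Omega$, $\partial_\nu g(x)\le0$. If $\phi$ touches $g$ from above at $x$, then $\phi$ is not strict at $x$.} For $x\in\Omega$ we have $\grad\phi=\grad g$ and $\grad^2\phi\ge\grad^2g$ at $x$, so $F[\phi](x)\le F[g](x)\le0$. For $x\in\partial\Omega$ we have $\partial_\nu\phi(x)\le\partial_\nu g(x)\le0$.
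\end{itemize}

\begin{Lem}\label{liplem}
For every $\Lambda\ge0$, every subsolution $u$ of \eqref{infn} satisfies \eqref{lip}.
\end{Lem}

\begin{proof}
Put $L=\Lambda\max u^+$, fix $y\in\Omega$ and $\varepsilon>0$, and let $h(t)=Lt+\varepsilon\sqrt t$. Suppose that $u-h(|\cdot-y|)$ attains its maximum $m$ over $\Ob$ at a point $z\ne y$. Then $\phi=m+h(|\cdot-y|)$ touches $u$ from above at $z$, and with $t=|z-y|$,
\[
|\grad\phi(z)|=h'(t)>L\ge\Lambda\phi(z),\qquad \Delta_\infty\phi(z)=h'(t)^2h''(t)<0.
\]
If $z\in\partial\Omega$, then also $\partial_\nu\phi(z)=h'(t)\langle z-y,\nu(z)\rangle/t>0$ by \eqref{convex}. So $\phi$ is strict at $z$, which is impossible. Hence the maximum is attained at $y$, that is,
\[
u(x)-u(y)\le L|x-y|+\varepsilon\sqrt{|x-y|}\qquad\mbox{for all }x\in\Ob.
\]
Let $\varepsilon\to0$. The resulting inequality extends to $y\in\Ob$ by continuity, and exchanging $x$ and $y$ gives \eqref{lip}.
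\end{proof}

\begin{Thm}\label{exist}
Let $\Lambda=\Lambda_\infty$ and let $a,b\in\partial\Omega$ satisfy $|a-b|=\diam(\Omega)$. Then \eqref{infn} has a $\Lambda$-Lipschitz solution $u$ with $|u|\le1$, $u(a)=1$ and $u(b)=-1$.
\end{Thm}

\begin{proof}
Consider the cones
\[
c_a(x)=1-\Lambda|x-a|,\qquad c_b(x)=1-\Lambda|x-b|.
\]
Since $\Lambda|a-b|=\Lambda\diam(\Omega)=2$, the triangle inequality gives
\begin{equation}\label{order}
-1\le c_a\le-c_b\le1\qquad\mbox{in }\Ob.
\end{equation}

\noindent{\bf Step 1} \emph{The cones $c_a$ and $c_b$ are subsolutions.}

It suffices to treat $c_a$. Away from $a$ we have $\Delta_\infty c_a=0$ and $|\grad c_a|=\Lambda\ge\Lambda|c_a|$, so $F[c_a]=0$. Moreover $\partial_\nu c_a\le0$ on $\partial\Omega\setminus\{a\}$ by convexity. Thus (B) applies at every $x\neq a$. Now let $\phi$ be strict at $a$ with $\phi(a)=1$. Then $|\grad\phi(a)|>\Lambda$, and $e=-\grad\phi(a)/|\grad\phi(a)|$ points into $\Omega$ because $\partial_\nu\phi(a)>0$. For small $t>0$,
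\[
\phi(a+te)=1-t|\grad\phi(a)|+o(t)<1-\Lambda t=c_a(a+te),
\]
so $\phi$ does not touch $c_a$ from above at $a$. This proves Step 1.

\smallskip
Let $\mathcal S$ be the set of all subsolutions $v$ with $v\le-c_b$ in $\Ob$, and define
\[
u(x)=\sup_{v\in\mathcal S}v(x).
\]
By Step 1 and \eqref{order} we have $c_a\in\mathcal S$, so $c_a\le u\le-c_b$. In particular $|u|\le1$, $u(a)=1$ and $u(b)=-1$. Each $v\in\mathcal S$ satisfies $v\le1$ and is therefore $\Lambda$-Lipschitz by Lemma \ref{liplem}. Hence $u$ is $\Lambda$-Lipschitz too. The remaining two steps are Perron's argument.

\smallskip
\noindent{\bf Step 2} \emph{$u$ is a subsolution.}

Suppose that $\phi$ is strict at $x_0$ and touches $u$ from above there, as in \eqref{global}. Choose $v_k\in\mathcal S$ with $v_k(x_0)\to u(x_0)$, and let $v_k-\phi$ attain its maximum $m_k$ over $\Ob$ at $x_k$. Then
\[
v_k(x_0)-u(x_0)\le m_k\le(u-\phi)(x_k)\le0.
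\]
So $m_k\to0$, and $x_k\to x_0$ because $x_0$ is the only zero of $u-\phi$. The function $\phi+m_k$ touches $v_k$ from above at $x_k$, and by (A) it is strict there for large $k$. This contradicts $v_k\in\mathcal S$.

\smallskip
\noindent{\bf Step 3} \emph{$u$ is a supersolution.}

Suppose that $\phi$ is strict at $x_0$ and touches $-u$ from above there, as in \eqref{global}. Since $\phi\ge-u\ge c_b$ and $c_b$ is a subsolution, we must have $\phi(x_0)>c_b(x_0)$. The compact sets $K_\delta=\{x\in\Ob: u(x)+\phi(x)\le\delta\}$ shrink to $\{x_0\}$ as $\delta\downarrow0$. By (A) we can therefore fix $\delta>0$ so that $\phi-\delta$ is strict and larger than $c_b$ at every point of $K_\delta$. For $g=\delta-\phi$ this means
\[
g<-c_b\ \mbox{ and }\ F[g]<0\ \mbox{ in }K_\delta,\qquad \partial_\nu g<0\ \mbox{ on }K_\delta\cap\partial\Omega,
\]
while $g<u$ outside $K_\delta$. The continuous function $w=\max\{u,g\}$ thus satisfies $w\le-c_b$. If a function touches $w$ from above at $x$, then either it touches $u$ from above at $x$, or $x\in K_\delta$ and it touches $g$ from above at $x$. By Step 2 in the first case and by (B) in the second, it is not strict at $x$. So $w\in\mathcal S$. But $w(x_0)=u(x_0)+\delta$, which contradicts the definition of $u$.
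\end{proof}

\section{No nontrivial eigenvalue lies below $\Lambda_\infty$}\label{lowsec}

\begin{Prop}\label{lower}
Let $u$ be a nonconstant solution of \eqref{infn} for some $\Lambda\ge0$. If $u$ attains its maximum over $\Ob$ at $a$ and its minimum at $b$, then $\Lambda|a-b|\ge2$. In particular $\Lambda\ge\Lambda_\infty$.
\end{Prop}

\begin{proof}
Put $\omega=\max u-\min u>0$. Since $-u$ is a solution as well, we may assume that $\max u+\min u\le0$. Then $\max u^+\le\omega/2$, and Lemma \ref{liplem} gives
\[
\omega=|u(a)-u(b)|\le\Lambda\,\frac\omega2\,|a-b|.\qedhere
\]
\end{proof}

Proposition \ref{lower} and Theorem \ref{exist} together prove Theorem \ref{thm_main}. They also give Corollary \ref{hotspot}. For $\Lambda=\Lambda_\infty$ the inequality $\Lambda|a-b|\ge2$ forces $|a-b|=\diam(\Omega)$. Conversely, two points of $\Ob$ at this distance lie on $\partial\Omega$, and Theorem \ref{exist} provides a solution with maximum at $a$ and minimum at $b$.

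\end{document}
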